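\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\title{Online load balancing of temporary jobs on a server hierarchy has competitive ratio 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\newcommand{\OPT}{\operatorname{OPT}}

\begin{document}

\begin{abstract}
In a linear hierarchy of servers, each job may run on any of the servers $1,\ldots,x$, where $x$ depends on the job. Jobs have weights, and they arrive and depart over time. An online algorithm places each job permanently when it arrives and tries to keep the peak load small. Let $R$ be the best possible competitive ratio, and let $R_1$ be the best for unit weights.

Bar-Noy, Freund, and Naor (2001) proved $3\le R_1\le 4$ and $3\le R\le 5$. We prove $R_1=4$ and $R=5$, and we show that randomization lowers neither value. For temporary jobs on related machines, we narrow the range of the best ratio from $[3,\,6+2\sqrt5]$ to $[4,9]$.
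\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{hierarchy} is a list of servers $1,\ldots,n$. A \emph{job} has a positive \emph{weight} and a \emph{request} $x\in\{1,\ldots,n\}$. It can run on any server $j\le x$. An \emph{input} is a finite sequence of events, each of which is the arrival of a job or the departure of an earlier one. A job is \emph{active} from its arrival to its departure.

An \emph{assignment} gives each job one server, on which it stays while active. The \emph{load} of a server is the total weight of its active jobs. The \emph{peak load} of an assignment is the greatest load of any server at any moment. We write $\OPT(\sigma)$ for the least peak load of an assignment for input $\sigma$.

An \emph{online} algorithm chooses the server of each job on arrival, knowing only the events so far. In particular, it does not know when the job will leave. The algorithm is \emph{$\rho$-competitive} if there is a constant $b$ so that its peak load is at most $\rho\OPT(\sigma)+b$ for every input $\sigma$. The constant may depend on $n$. Let
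\[R:=\inf\{\rho \mid \text{for every $n$, some deterministic online algorithm is $\rho$-competitive}\}.\]
Define $R_1$ in the same way for inputs in which every weight is $1$.

For example, let $n=2$, and let two jobs of weight $1$ and request $2$ arrive. If the algorithm puts them together, it has load $2$. Otherwise the job on server $2$ departs, and a job of weight $1$ and request $1$ arrives. Again the algorithm has load $2$. In both cases $\OPT=1$.

This model is due to Bar-Noy, Freund, and Naor \cite{BFN}. They showed that the best ratio is $e$ when jobs may be split among servers, and also when jobs have unit weight and never depart. For unsplit temporary jobs they proved
\[3\le R_1\le 4 \qquad\text{and}\qquad 3\le R\le 5.\]
Crescenzi, Gambosi, Nicosia, Penna, and Unger \cite{CGNPU} obtained the same upper bounds with simpler algorithms. The hierarchy lies between two models whose ratios are known. If every job can run on every server, the best deterministic ratio is $2-1/n$ \cite{AE}. If each job names an arbitrary set of servers, it is $\Theta(\sqrt n)$ \cite{ABK,AKPPW}.

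An older model is that of \emph{related machines}. There jobs have no requests, each machine has a positive speed, and the load of a machine is its active weight divided by its speed. Let $Q$ be the analogue of $R$, taken over all finite lists of speeds. Azar, Kalyanasundaram, Plotkin, Pruhs, and Waarts \cite{AKPPW} proved $3\le Q\le 20$. Bar-Noy, Freund, and Naor \cite{BFNrel} lowered the upper bound to $6+2\sqrt5\approx10.47$. We know of no later improvement to these bounds on $R_1$, $R$, or $Q$. We prove
\[R_1=4,\qquad R=5,\qquad 4\le Q\le 9.\]

Our plan comes from the work of Kierstead, Smith, and Trotter \cite{KST} on first-fit coloring of interval graphs, which extends a construction of Chrobak and \'Slusarek \cite{CS}. They build a sparse \emph{cap} that leaves room for dense \emph{walls}. Sizes along the cap obey a linear recurrence, and the construction succeeds when nonreal characteristic roots make the sequence stop growing. They reach $5$ by using spare room under the cap to change the coefficients of the recurrence. We take each of these steps, although our walls and caps are different objects and we need no result of \cite{KST}.

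Section~\ref{caps} builds a cap from walls and finds the recurrence. Section~\ref{tall} makes the walls slightly taller. Section~\ref{rec} analyzes the recurrence and proves the lower bounds, and Section~\ref{ext} extends them to stronger algorithms. The upper bounds are in Section~\ref{upper}.

\section{Walls under a cap}\label{caps}

In the example, two jobs were released so that one of them would land on server $1$. The optimal assignment kept that job on server $2$, and so had server $1$ free for the next arrival. We repeat this move for every server from $n$ down to $1$. Each batch of jobs is a wall. Most of a wall soon departs, and the part that stays joins the cap. The cap obstructs the algorithm, while the optimum stores it on servers that later walls do not use.

A \emph{strategy} is a rule that chooses each event from the placements made so far and stops after a bounded number of events. An input that it produces against some algorithm is a \emph{play}.

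\begin{defn}
A \emph{wall at $x$} is a strategy that releases jobs of request $x$ and may make some of them depart. When it stops, its active jobs are divided into \emph{bricks}. All jobs of a brick lie on one server of the algorithm. Each brick is given \emph{mass} $1/m_x$, where $m_x$ is a positive integer fixed in advance.

Let $a\ge1$ and $\Lambda>0$, and put $h_x:=\max\{1,ax-1\}$. The wall is an \emph{$a$-wall with budget $\Lambda$} if every play has these properties.
\begin{enumerate}
\item \emph{Height}: The bricks have total mass at least $h_x$.
\item \emph{Sparseness}: For every choice of $m_x$ bricks, all jobs released by the wall can be assigned to servers $1,\ldots,x$ with peak load at most $\Lambda$, so that the chosen bricks are on server $x$.
\end{enumerate}
We say that \emph{$a$-walls exist} if there is one at every $x$, all with the same budget.
\end{defn}

Mass is only a way of counting bricks. Each construction will say how it relates to weight.

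\begin{lemma}\label{plain}
For every positive integer $L$, there exist $1$-walls with budget $L$ in which each brick is one job of weight $1$ and has mass $1/L$.
\end{lemma}

\begin{proof}
Release $Lx$ such jobs. Their total mass is $x\ge h_x$. Any $L$ of them can go on server $x$, with $L$ others on each of the servers $1,\ldots,x-1$.
\end{proof}

We will record a cap by the mass $F(q)$ that the algorithm has on its first $q$ servers. The next definition says what $F$ must look like if no server ever holds mass more than $r$.

\begin{defn}
Let $r\ge1$. An \emph{$(r,a)$-profile on $n$ servers} is a function $F\colon\{1,\ldots,n\}\to\mathbb R$ with these properties.
\begin{enumerate}
\item[(P1)] $q\le F(q)\le rq$ for all $q$.
\item[(P2)] If $F(q)<n$, then there is $x\in\{q+1,\ldots,n\}$ with $x\le F(q)+1$ and
\[F(x)\le F(q)+r(x-q)-ax+3.\]
\end{enumerate}
\end{defn}

\begin{prop}\label{cap}
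Suppose that $a$-walls with budget $\Lambda$ exist, and that there is no $(r,a)$-profile on $n$ servers. Then there is a strategy on $n$ servers so that in every play $\OPT\le\Lambda$, while the algorithm at some moment has bricks of total mass more than $r$ on one server.
\end{prop}

\begin{proof}
The strategy has rounds $x=n,n-1,\ldots,1$. Between rounds, the active jobs form a set of bricks called the \emph{cap}, which is empty at first. For $0\le q\le x$, let $K_x(q)$ be the mass of cap bricks that the algorithm has on servers $q+1,\ldots,x$ when round $x$ begins. Let $\theta_x$ be the least $q\in\{0,\ldots,x\}$ with
\begin{equation}\label{threshold}
K_x(q)+h_x-1\ge r(x-q).
\end{equation}
It exists because $q=x$ satisfies \eqref{threshold}.

In round $x$ we build the wall at $x$. If some server then holds mass more than $r$, counting both cap and wall, we stop. Otherwise the mass of the wall on servers $\theta_x+1,\ldots,x$ is at most
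\[r(x-\theta_x)-K_x(\theta_x)\le h_x-1.\]
By the height condition, the wall has mass at least $1$ on servers $1,\ldots,\theta_x$. The first $m_x$ bricks that lie there join the cap. All other jobs of the wall depart.

We check that $\OPT\le\Lambda$. Assign the jobs of round $x$ by the sparseness condition, choosing the bricks that join the cap. (If we stop in round $x$, choose any $m_x$ bricks.) When the round ends, its remaining jobs are all on server $x$. So servers $1,\ldots,x-1$ are empty when round $x-1$ begins, and that round uses no other server.

Now suppose that all $n$ rounds are completed without stopping. Let $F(q)$ be the mass of the final cap that the algorithm has on servers $1,\ldots,q$. We show that $F$ is an $(r,a)$-profile, contrary to the hypothesis.

Each round $y$ adds mass $1$ to the cap, on servers at most $\theta_y\le y$. So $F(q)\ge q$. No server holds mass more than $r$, so $F(q)\le rq$. This is (P1).

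Let $F(q)<n$. Then $\theta_x>q$ for some $x$. Take the least such $x$, and note that $x\ge\theta_x>q$. Rounds $1,\ldots,x-1$ put all their cap mass on servers $1,\ldots,q$, so $x-1\le F(q)$. On servers $q+1,\ldots,x$, these rounds contribute nothing, round $x$ contributes at most $1$, and the rounds $y>x$ contribute $K_x(q)$. Since $q<\theta_x$, inequality \eqref{threshold} fails for $q$. Therefore
\[F(x)-F(q)\le K_x(q)+1<r(x-q)-h_x+2\le r(x-q)-ax+3.\]
This is (P2).
\end{proof}

When does a profile exist? For a rough answer, ignore the additive constants in (P2) and suppose that both inequalities are tight. Then the sequence defined by $u_{i+1}=F(u_i)$ satisfies
\begin{equation}\label{recurrence}
u_{i+2}=(r-a+1)u_{i+1}-ru_i.
\end{equation}
By (P1) it should never decrease. Take $a=1$, $u_0=1$, and $u_1=r$. For $r=3$ the sequence is $1,3,6,9,9,0$, and the algorithm is in trouble. For $r=4$ it is $1,4,12,32,80,\ldots$, and it grows forever. The difference lies in the discriminant
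\[D(r,a):=(r-a+1)^2-4r\]
of the characteristic polynomial of \eqref{recurrence}. Section~\ref{rec} proves that there is no profile when $D<0$ and $n$ is large.

\section{A taller wall}\label{tall}

The walls of Lemma~\ref{plain} can force load $4\OPT$ and no more, because $D(4,1)=0$. But this case is critical: $D(4,a)<0$ as soon as $a$ is slightly larger than $1$. Suppose we can build slightly taller walls from bricks of mass $1$. Then some server must hold more than $4$ bricks, and so at least $5$. It remains to keep each brick almost as heavy as the whole budget.

We make a few bricks out of small jobs. The algorithm has already put each such brick on one server, but the optimum may spread it over several and so save a little room. The saved room pays for extra bricks. Small jobs followed by large ones are a standard device on identical machines; see \cite{AE}.

\begin{prop}\label{taller}
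For every integer $k\ge2$, there exist $(1+k^{-2})$-walls with budget $1$ in which each brick has mass $1$ and weight at least $1-1/k$.
\end{prop}

\begin{defn}
Here is the wall at $x$. Let $t:=\lfloor x/k^2\rfloor$. All jobs have request $x$.
\begin{enumerate}
\item Release $kx$ jobs of weight $1/k$, called \emph{grains}.
\item Select $kt$ disjoint \emph{packets}. A packet is a set of $k-1$ grains that the algorithm has put on one server. All other grains depart.
\item Release $x-(k-1)t$ jobs of weight $1$, called \emph{slabs}.
\end{enumerate}
The bricks are the packets and the slabs, and $m_x=1$.
\end{defn}

\begin{lemma}\label{packets}
Step (2) is always possible.
\end{lemma}

\begin{proof}
Let $g_j$ be the number of grains on server $j$. The number of disjoint packets available is
\[\sum_{j=1}^x\left\lfloor\frac{g_j}{k-1}\right\rfloor
\ge\sum_{j=1}^x\frac{g_j-(k-2)}{k-1}
=\frac{2x}{k-1}\ge\frac xk\ge kt.\qedhere\]
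\end{proof}

\begin{lemma}\label{height}
The height condition holds with $a=1+k^{-2}$.
\end{lemma}

\begin{proof}
The number of bricks is $kt+x-(k-1)t=x+t$. This is at least $1$, and it is at least $x+x/k^2-1$.
\end{proof}

\begin{lemma}\label{sparse}
The sparseness condition holds with $\Lambda=1$.
\end{lemma}

\begin{proof}
Let one brick be chosen. Take a set $S$ of $(k-1)t$ servers among $1,\ldots,x$, and note that $|S|<x$. If the chosen brick is a packet, then $t\ge1$, and we take $S$ to contain $x$. If it is a slab, we take $S$ to omit $x$.

The packets contain $kt(k-1)=k|S|$ grains. Put $k$ of these grains on each server of $S$. If the chosen brick is a packet, include all its grains among those on server $x$. Put $k$ of the remaining grains on each of the other $x-|S|$ servers. Those servers are empty after step (2), and there are exactly $x-|S|$ slabs. Put one slab on each. If the chosen brick is a slab, put it on server $x$. No load ever exceeds $1$.
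\end{proof}

A packet has weight $1-1/k$ and a slab has weight $1$, so Proposition~\ref{taller} is proved.

\section{The recurrence}\label{rec}

Fix $r\ge1$ and $a\ge1$ with $D(r,a)<0$. Then
\[\delta:=2\sqrt r-(r-a+1)>0.\]
A profile satisfies \eqref{recurrence} only as an inequality, with errors, and $x$ may be much less than $F(q)$. So we follow the ratio $F(q)/q$. The same quadratic, with $a=1$, underlies the bound $4$ for doubling arguments \cite{CK}.

\begin{lemma}\label{step}
Let $F$ be an $(r,a)$-profile, and let $q$ and $x$ be as in (P2). Then
\[\frac{F(x)}{x}\le\frac{F(q)}{q}-\delta+\frac{r+2}{q}.\]
\end{lemma}

\begin{proof}
Write $M=F(q)$ and $\mu=M/q$. Dividing the inequality of (P2) by $x$, and using $x>q$, gives
\[\frac{F(x)}x\le r-a-\frac{rq-M}{x}+\frac3q.\]
By (P1), $M\ge q$ and $0\le rq-M\le(r-1)q$. Since $x\le M+1$,
\[\frac{rq-M}{x}\ge\frac{rq-M}{M+1}
=\frac{rq-M}{M}-\frac{rq-M}{M(M+1)}
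\ge\frac r\mu-1-\frac{r-1}q.\]
Hence
\[\frac{F(x)}x\le(r-a+1)-\frac r\mu+\frac{r+2}q.\]
Finally $\mu+r/\mu\ge2\sqrt r$, so $(r-a+1)-r/\mu\le\mu-\delta$.
\end{proof}

\begin{prop}\label{noprofile}
If $D(r,a)<0$, then for all large $n$ there is no $(r,a)$-profile on $n$ servers.
\end{prop}

\begin{proof}
Let $q_0:=\lceil2(r+2)/\delta\rceil$ and $T:=\lceil2r/\delta\rceil$. Let $n\ge(r+1)^Tq_0$, and suppose $F$ is a profile on $n$ servers. We define $q_0<q_1<\cdots<q_T\le n$ with $q_i\le(r+1)^iq_0$.

Given $q_i$ with $i<T$, we have $F(q_i)\le rq_i<(r+1)^{i+1}q_0\le n$. So (P2) applies to $q_i$. Let $q_{i+1}$ be the $x$ that it provides. Then $q_{i+1}\le rq_i+1\le(r+1)q_i$, as required.

Since $q_i\ge q_0$, Lemma~\ref{step} shows that each step lowers $F(q_i)/q_i$ by at least $\delta/2$. Thus
\[\frac{F(q_T)}{q_T}\le\frac{F(q_0)}{q_0}-\frac{T\delta}2\le r-r=0.\]
This contradicts (P1).
\end{proof}

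\begin{thm}\label{four}
Let $1\le r<4$. There is $n$ so that for every positive integer $L$, some strategy with unit weights on $n$ servers keeps $\OPT\le L$ and forces a load greater than $rL$. Hence $4\le R_1$.
\end{thm}

\begin{proof}
We have $D(r,1)=r(r-4)<0$. Take $n$ from Proposition~\ref{noprofile}, and apply Proposition~\ref{cap} to the walls of Lemma~\ref{plain}. Mass more than $r$ is load more than $rL$. Since $n$ does not depend on $L$, letting $L$ grow overcomes any additive constant.
\end{proof}

\begin{thm}\label{five}
For every integer $k\ge2$, some strategy on some hierarchy keeps $\OPT\le1$ and forces a load of at least $5-5/k$. Hence $5\le R$.
\end{thm}

\begin{proof}
We have $D(4,1+k^{-2})=(4-k^{-2})^2-16<0$. By Propositions~\ref{cap}, \ref{taller}, and \ref{noprofile}, some strategy keeps $\OPT\le1$ and forces mass more than $4$ onto one server. Each brick has mass $1$, so that server holds at least $5$ bricks. Each of them weighs at least $1-1/k$. Multiplying all weights by a large number overcomes any additive constant.
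\end{proof}

Related machines have no requests, but widely separated speeds have the same effect.

\begin{thm}\label{related}
Let $1\le r<4$. Some strategy on some list of related machines keeps $\OPT\le1$ and forces a load greater than $r$. Hence $4\le Q$.
\end{thm}

\begin{proof}
Take $n$ so that there is no $(r,1)$-profile on $n$ servers. For $j=1,\ldots,n$, let \emph{group $j$} consist of $4^{j-1}$ machines of speed $4^{1-j}$. Each group has total speed $1$. We run the strategy of Proposition~\ref{cap} with group $j$ in the role of server $j$.

The wall at $x$ consists of $x4^{x-1}$ jobs of weight $4^{1-x}$. Each job is a brick whose mass equals its weight, so $m_x=4^{x-1}$. The total mass is $x\ge h_x$. A machine in group $j\le x$ takes exactly $4^{x-j}$ of these jobs at load $1$, so each such group takes exactly $m_x$ of them. Thus the sparseness condition holds with $\Lambda=1$.

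If the algorithm puts a job of this wall in a group $j>x$, that job alone creates load $4^{j-x}\ge4>r$, and we stop after the wall. Otherwise all bricks of the wall lie in groups $1,\ldots,x$, which is the only use made of requests in the proof of Proposition~\ref{cap}. That proof then forces weight more than $r$ into one group. The group has total speed $1$, so one of its machines has load more than $r$. As before, we may scale the weights.
\end{proof}

\section{Randomization and announced departures}\label{ext}

Our strategies watch the algorithm before deciding which jobs will leave. One might hope to defeat them by hiding the algorithm's choices, or by demanding departure times in advance. The first does not help at all, and the second does not help against Theorems~\ref{four} and \ref{related}.

For a randomized algorithm, the input is fixed before the random choices are made, and the cost is the expected peak load. We use repetition, as Azar and Epstein \cite{AE} did for identical machines.

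\begin{prop}\label{random}
The bounds $4\le R_1$, $5\le R$, and $4\le Q$ hold for randomized algorithms.
\end{prop}

\begin{proof}
Take a strategy that keeps $\OPT\le\Lambda$ and forces load at least $y$. It has finitely many plays, say $N$. Extend each play by the departure of all its jobs. Form an input by concatenating $T$ plays, chosen independently and uniformly. Every such input has $\OPT\le\Lambda$.

Fix the random choices of the algorithm and the first $i-1$ plays. During the $i$th play, the algorithm is a deterministic one that starts with empty servers. So at least one of the $N$ choices drives its load to $y$. Therefore its peak load stays below $y$ with probability at most $(1-1/N)^T$. By averaging, the same bound holds for some fixed concatenation. On that input the expected peak load is at least $y(1-(1-1/N)^T)$, which tends to $y$ as $T$ grows.
\end{proof}

Next suppose that events occur at real times, and that each job announces its departure time when it arrives. We keep the adversary's freedom by bisecting an interval of departure times. See Armon, Azar, Epstein, and Regev \cite{AAER} for earlier lower bounds with known durations.

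\begin{prop}\label{announced}
Theorems~\ref{four} and \ref{related} hold when departure times are announced.
\end{prop}

\begin{proof}
In these two strategies, no job departs while a wall is being built. Also, the fate of a job of round $x$ is known as soon as it is placed. It joins the cap exactly when it lies on a server (or in a group) $j\le\theta_x$ and fewer than $m_x$ jobs of its round have joined.

We maintain a time interval $(\alpha,\beta)$, at first $(0,1)$. Jobs that have joined the cap depart at time $\beta$ or later, and all other jobs released so far depart by time $\alpha$. When a round begins, reserve the first half of $(\alpha,\beta)$ for its arrivals, and move $\alpha$ to the midpoint. Each job of the round announces the midpoint of the current interval as its departure time. If the job joins the cap, move $\beta$ to that midpoint. Otherwise move $\alpha$ there.

The arrivals of each round come after the departures of all earlier jobs outside the cap. They come before the departure of any cap job or any job of the same round. So at every arrival the active jobs are the same as in the original strategy.
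\end{proof}

The proof of Proposition~\ref{random} applies to these strategies too, with successive plays in successive unit intervals of time. We do not know whether Theorem~\ref{five} holds with announced departures, because a packet is recognized only after all its grains are placed.

\section{No ratio above 5 can be forced}\label{upper}

The upper bounds for the hierarchy are due to Bar-Noy, Freund, and Naor \cite{BFN}. We include a proof, which follows Crescenzi et al.\ \cite{CGNPU} in applying the greedy rule to part of each job's set of servers.

\begin{prop}[\cite{BFN}]\label{half}
Some deterministic online algorithm has peak load at most $5\OPT$ on every hierarchy, and at most $4\OPT$ when all weights are $1$.
\end{prop}

\begin{proof}
Put a job of request $x$ on a least loaded server $j$ with $x/2<j\le x$. There are at least $x/2$ such servers. Every job already on one of them has request less than $2x$. In an optimal assignment, these jobs all lie on the first $2x-1$ servers, so their total weight is at most $(2x-1)\OPT$. Hence the chosen server has load less than $4\OPT$ before the new job is added. That job weighs at most $\OPT$. If all weights are $1$, then loads and $\OPT$ are integers, so the new load is at most $4\OPT$.
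\end{proof}

\begin{thm}\label{main}
$R_1=4$ and $R=5$. The same values hold for randomized algorithms.
\end{thm}

\begin{proof}
Combine Theorems~\ref{four} and \ref{five} with Propositions~\ref{random} and \ref{half}.
\end{proof}

\begin{note}
For unit weights, not even one job can be saved. Given $L$, Theorem~\ref{four} with $r=4-1/L$ forces load $4L$ on a large enough hierarchy while $\OPT\le L$.
\end{note}

The same greedy rule works on related machines if we invent a request for each job. As in \cite{AKPPW,BFNrel}, the algorithm is guided by the optimum so far, which may grow.

\begin{defn}
Let the speeds be $s_1\ge\cdots\ge s_n$, and put $S_x:=s_1+\cdots+s_x$. When a job $J$ of weight $w_J$ arrives, let $\lambda_J$ be the optimum of the input up to and including this arrival. Let $x_J$ be the number of machines of speed at least $w_J/(3\lambda_J)$. Since $\lambda_J\ge w_J/s_1$, we have $x_J\ge1$. The algorithm puts $J$ on a least loaded machine of
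\[W_J:=\{j\le x_J\mid S_j>S_{x_J}/2\}.\]
\end{defn}

\begin{thm}\label{nine}
$Q\le9$.
\end{thm}

\begin{proof}
Fix a job $J$, and write $x$, $\lambda$, and $W$ for $x_J$, $\lambda_J$, and $W_J$. Let $\mathcal I$ be the set of jobs active on machines of $W$ just before $J$ is placed. If $I\in\mathcal I$ is on machine $j$, then $j\in W_I$ and $j\le x$. So
\begin{equation}\label{reach}
S_{x_I}<2S_j\le2S_x.
\end{equation}
The optimum never decreases as the input grows. Thus $\mathcal I$ is the union of the classes
\[\mathcal I_i:=\{I\in\mathcal I\mid 3^{-i-1}\lambda<\lambda_I\le3^{-i}\lambda\},\qquad i\ge0.\]

Consider the arrival of the last member of a nonempty class $\mathcal I_i$. At that moment all members of the class are active, and the input so far has an assignment of peak load at most $3^{-i}\lambda$. This assignment puts each $I\in\mathcal I_i$ on a machine of speed at least
\[\frac{w_I}{3^{-i}\lambda}>\frac{w_I}{3\lambda_I},\]
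and so on one of the first $x_I$ machines. By \eqref{reach}, the whole class lies on an initial segment of machines with total speed less than $2S_x$. Hence $\mathcal I_i$ weighs at most $2S_x3^{-i}\lambda$. Summing over $i$, we find that $\mathcal I$ weighs at most $3\lambda S_x$.

The machines of $W$ have total speed at least $S_x/2$, so one of them has load at most $6\lambda$. Job $J$ adds at most $w_J/s_x\le3\lambda$. Loads rise only at arrivals, and $\lambda\le\OPT$. So the peak load is at most $9\OPT$.
\end{proof}

The exact value of $Q$ remains open. The wall of Section~\ref{tall} does not transfer to the machines of Theorem~\ref{related}, because a job that fills a slow machine adds little load to a fast one.

\end{document}
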